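\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage{tabularx}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notn*}{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathfrak{M}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ar}{\mathcal{A}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hor}{hor}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\re}{Re}

\title[Exact laws for the Hitchin metric]{Exact laws for the energy and the Hitchin metric of logahoric Higgs torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

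\begin{document}

\begin{abstract}
We show that, along the $\mathbb{C}^*$-flow, Hitchin's hyperk\"ahler metric satisfies a closed scalar equation on each smooth Hitchin fiber. This yields exact results on harmonic metrics which hold at every scale, for every simple group and all rational parahoric weights. The mean energy of a fiber equals the area of the spectral curve plus a constant, which we compute for unpunctured curves and for Iwahori weights. The distribution of the energy minus the area contracts monotonically, in the convex order, to a point mass. The metric on the fiber approaches the flat one monotonically, and is characterized by a boundary value problem on that fiber alone. As an application, we obtain the optimal lower bound in Wolf's inequality for harmonic diffeomorphisms of surfaces.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Narasimhan and Seshadri \cite{NS} equips a stable bundle of degree zero on a compact Riemann surface with a flat hermitian metric. Hitchin \cite{H1} and Simpson \cite{Si1} extended it to Higgs bundles, where the flat metric is replaced by a \emph{harmonic} one. Two basic objects are built from harmonic metrics. One is the \emph{energy} $\En$, which is both Hitchin's Morse function and the energy of an equivariant harmonic map. The other is the hyperk\"ahler \emph{Hitchin metric} on the moduli space.

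The theory was carried over to punctured curves by Simpson \cite{Si2}. For a general structure group, the work of Boalch \cite{Bo} and of Balaji and Seshadri \cite{BS} showed that one should use torsors under parahoric group schemes. Kydonakis, Sun and Zhao \cite{KSZ} constructed the moduli space of the resulting \emph{logahoric Higgs torsors}, and harmonic metrics in this setting are provided by \cite{BGM,HKSZ}.

All of these are existence theorems, and they leave open how the energy and the Hitchin metric are related to the algebraic data. The purpose of this article is to give such relations which are exact rather than asymptotic. We first review what is known.

\subsection{Background}
The spectral data define an abelian approximation to both objects. The Hitchin metric is approximated by the semi-flat metric, which is flat on the fibers of the Hitchin map. The energy is approximated by the \emph{spectral area} $\Ar$, the integral of the squared eigenvalues of the Higgs field. This is a potential for the special K\"ahler metric of the Hitchin base \cite{BH,H4}.

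Gaiotto, Moore and Neitzke \cite{GMN} predicted that the approximation becomes exponentially accurate for large Higgs fields. For vector bundles, the asymptotics of the Hitchin metric were established in \cite{MSWW,DN,Fr,Mo2}; see \cite{FMSW,Cao} for parabolic cases in ranks two and three. The asymptotics of the harmonic metrics themselves are studied in \cite{Mo1,MS,SS}. These works concern the limit in which the Higgs field tends to infinity.

At finite distance much less is known. The energy can be computed at the fixed points of the $\mathbb{C}^*$-action \cite{H1,FN}, and there are pointwise comparison results for the energy density \cite{DT,DL,Hu}. In rank two there is also Wolf's inequality \cite{Wo}
\begin{equation}\label{wolf}
2\|q\|_{L^1}\le E\le 2\|q\|_{L^1}+4\pi(g-1)
\end{equation}
between the energy $E$ and the Hopf differential $q$ of a harmonic diffeomorphism onto a closed hyperbolic surface of genus $g$.

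\subsection{Results}
Let $X$ be a smooth projective curve of genus $g$ with a reduced effective divisor $D$, possibly empty, such that $2g-2+|D|>0$. Let $G$ be a simple group, simply connected if $D\neq\emptyset$, and let $\boldsymbol\theta=\{\theta_x,x\in D\}$ be rational weights. Denote by $\M$ the moduli space of logahoric $\mathcal{G}_{\boldsymbol\theta}$-Higgs torsors whose residues have trivial Levi part. A \emph{regular fiber} is a component $P$ of a smooth fiber of the Hitchin map (Definition \ref{regular}). It is a complex torus, and the Liouville form restricts to a holomorphic $1$-form $\lambda$ on it. Let $\omega_\tau$ and $\En_\tau$ be the pullbacks to $P$ of Hitchin's K\"ahler form and of the energy under $(E,\varphi)\mapsto(E,e^\tau\varphi)$.

\begin{thm}[Theorem \ref{newton}]\label{A}
On every regular fiber one has
\[
\partial_\tau\omega_\tau=dd^c\En_\tau,\qquad
\partial_\tau\En_\tau-|\nabla\En_\tau|^2_{\omega_\tau}=e^{2\tau}|\lambda|^2_{\omega_\tau}.
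\]
\end{thm}

This is a closed system on the torus $P$, in which the curve, the group and the other fibers no longer appear. It is Newton's law in the space of K\"ahler metrics on $P$. Its derivation is short, and the rest of the article draws consequences from it. Write $\Av_P$ for the average with respect to the Riemannian volume of $P$. Let $h$ be the Coxeter number of $G$ and $\rho^\vee$ the half-sum of the positive coroots. The normalizations are fixed in \S\ref{secE}.

\begin{thm}[Theorems \ref{mean} and \ref{constant}]\label{B}
For every regular fiber,
\[
\Av_P(\En)=\Ar+c,
\]
where $c$ does not change when the fiber is deformed. Suppose that every $\theta_x$ lies in the open alcove, and exclude $(g,|D|)=(0,3),(1,1)$ in type $A_1$. Then
\[
c=\Big(2g-2+\frac{h-1}{h}|D|\Big)\frac{|\rho^\vee|^2}{h+1}+h\sum_{x\in D}\Big|\theta_x-\frac{\rho^\vee}{h}\Big|^2 .
\]
\end{thm}

For instance, let $G={\rm SL}_r$ and $D=\emptyset$, and let $\Sigma$ be any smooth spectral curve, with tautological form $\vartheta$. The theorem says that over its Prym variety $P$,
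\[
\Av_P\Big(\frac{i}{\pi}\int_X{\rm tr}\,(\varphi\wedge\varphi^*)\Big)=\frac{i}{\pi}\int_\Sigma\vartheta\wedge\bar\vartheta+\frac{r(r-1)(g-1)}{6}.
\]

We can control the whole distribution of the energy. For $t>0$, let $\nu_t$ be the law of the function $\En-\Ar$ on the fiber $tP$ with its normalized volume.

\begin{thm}[Theorems \ref{order} and \ref{converge}]\label{C}
For every convex function $\Phi$, the integral $\int\Phi\,d\nu_t$ is a nonincreasing convex function of $t^2$. As $t\to\infty$, the function $\En-\Ar$ tends to $c$ uniformly on $tP$. As $t\to0$, the measures $\nu_t$ converge. If there are no strictly semistable objects, their limit is the Duistermaat--Heckman measure of the cycle $\lim_{t\to0}tP$ in the nilpotent cone.
\end{thm}

There is a parallel statement for the metric. Let $\omega_\flat$ be the flat metric in the K\"ahler class of $P$, and write $\omega_\tau=\omega_\flat+dd^c\psi_\tau$, with $\psi_\tau$ of zero Monge--Amp\`ere energy.

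\begin{thm}[Theorems \ref{monotone}, \ref{converge} and \ref{unique}]\label{Dthm}
The quantities $\max\psi_\tau$ and $-\min\psi_\tau$ are convex in $\tau$ and decrease to $0$. For every translation invariant vector field $\xi$, the quantity $\max_P|\xi|^2_{\omega_\tau}$ is convex and nonincreasing. Moreover, $\psi$ is the only solution of the equation in Theorem \ref{A} with its behavior at $\tau=\pm\infty$.
\end{thm}

Several ideas in the proofs come from elsewhere. Theorem \ref{A} rests on the isometry between the normal and cotangent bundles of a Lagrangian submanifold, which is the basis of \cite{McL,H3}. When $\dim P=1$, its equation is a form of the ${\rm SU}(\infty)$ Toda equation of Boyer and Finley \cite{BF}. The geometry of the space of K\"ahler metrics is that of \cite{Mab,Do}. The force in our equation is the gradient of the $J$-functional, and Proposition \ref{second} is modeled on its convexity \cite{Ch}. Theorem \ref{C} is analogous to the $c$-theorem proposed in $tt^*$ geometry \cite{CV}. For ${\rm SL}_r$, the contribution of an unmarked point in \S\ref{secC} is among the regularized energies computed by Fredrickson and Neitzke \cite{FN}. To our knowledge, the mean value formula and the monotonicity statements are new already for ${\rm SL}_2$ on a closed surface.

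\subsection{Applications}
Theorem \ref{C} shows that $\En-\Ar$ takes its extreme values on the nilpotent cone. When $D=\emptyset$, every harmonic $G$-bundle therefore satisfies
\[
0\le\En-\Ar\le\En_{\rm Fuchs}:=(4g-4)|\rho^\vee|^2,
\]
with equality on the right for the principal Fuchsian representation (Corollary \ref{bounds}). The mean of $\En-\Ar$ over any regular fiber is exactly $\En_{\rm Fuchs}/(2h+2)$. In rank two we deduce that the first inequality in \eqref{wolf} improves to
\[
E\ge 2\|q\|_{L^1}+\frac{2\pi}{3}(g-1),
\]
and that this constant is optimal on every Riemann surface (Corollary \ref{sharpwolf}). In the absence of strictly semistable objects, Theorems \ref{B} and \ref{C} also compute the barycenter of the Duistermaat--Heckman measure of the nilpotent cone. This is a relation among the multiplicities of its components, which are studied in \cite{HH}.

The results have the following limits. The constant $c$ is not evaluated for weights on the walls of the alcove. We obtain no rate of convergence on a general fiber, whereas exponential rates are known for vector bundles. For residues with nonzero semisimple part there is no $\mathbb{C}^*$-action, and only \S\ref{secslice} applies. Finally, we do not decide whether the Hitchin section maximizes the total energy in its fiber in higher rank (cf.\ \cite{DL}).

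\begin{notn*}
We distinguish the objects on the curve from those on a Hitchin fiber as follows:

\vspace{2mm}
\noindent\begin{tabularx}{\textwidth}{XXX}
 & Parahoric & Equivariant\\ \hline
Curve and coordinate: & $X$, $z$ & $Y$, $w$\\
Torsor and Higgs field: & $(E,\varphi)$ & $(F,\phi)$\\ \hline
 & Hitchin & Semi-flat\\ \hline
K\"ahler form on $P$: & $\omega_\tau$ & $\omega_\flat$\\
Energy: & $\En$ & $\Ar$\\ \hline
\end{tabularx}
\vspace{2mm}

\noindent We put $dd^c=2i\partial\bar\partial$. A dot denotes $\partial_\tau$, and $C$ is a constant which may change from line to line.
\end{notn*}

\section{Logahoric Higgs Torsors and Harmonic Metrics}\label{secE}

In this section, we fix the moduli space, list the standard facts that we use, and prove a rough comparison between the energy and the spectral area.

\subsection{The Moduli Space}
Fix a maximal torus and a Borel subgroup $T\subseteq B\subseteq G$, with ${\rm Lie}(B)=\mathfrak{t}\oplus\mathfrak{n}$, and a compact form $G_c$ meeting $T$ in a maximal torus. Let $\xi\mapsto\xi^*$ be the antilinear involution of $\mathfrak g$ which is $-1$ on ${\rm Lie}(G_c)$. Fix an invariant bilinear form $(\cdot,\cdot)$ for which $|\xi|^2=(\xi,\xi^*)$ is positive. For ${\rm SL}_r$ we take the trace form.

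The weights $\theta_x$ are rational points of the closed fundamental alcove. Choose a Galois cover $Y\to X$ with group $\Gamma$, of genus at least two, which is branched only over $D$ and has ramification indices $d_x$ such that $d_x\theta_x$ is a cocharacter. If $D=\emptyset$, take $Y=X$. By \cite[\S\S3--4]{KSZ}, logahoric $\mathcal{G}_{\boldsymbol\theta}$-Higgs torsors $(E,\varphi)$ on $X$ correspond to $\Gamma$-equivariant logarithmic $G$-Higgs bundles $(F,\phi)$ on $Y$, compatibly with stability. Near $x\in D$, with $d=d_x$ and $z=w^d$, the correspondence is
\begin{equation}\label{dict}
\phi=\Ad(w^{d\theta_x})\varphi .
\end{equation}
Let $\M$ be the closed subspace of the moduli space of \cite[\S6]{KSZ} formed by the polystable objects for which $\phi$ has no pole. The group $\mathbb{C}^*$ acts on it by scaling $\phi$.

Write $\phi=f\,dw$ locally, and let $dA$ be Lebesgue measure in the coordinate. A reduction of $F$ to $G_c$ is a \emph{harmonic metric} if its Chern connection satisfies $[\nabla_w,\nabla_{\bar w}]+[f,f^*]=0$. The \emph{energy} is
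\[
\En=\frac{2}{\pi|\Gamma|}\int_Y|f|^2\,dA .
\]
Let $p_1,\dots,p_r$ be homogeneous generators of $\mathbb{C}[\mathfrak g]^G$, of degrees $k_1\le\dots\le k_{r-1}<k_r=h$. The Hitchin map is $H=(p_j(\phi))_j$. We use the following facts from \cite{H1,H2,Si1,Si3}; see \cite{NaSt,GW,HKSZ} for the equivariant and parahoric settings.
\begin{enumerate}
\item Every point of $\M$ admits a $\Gamma$-invariant harmonic metric. The function $\En$ is continuous on $\M$, and $H$ is proper.
\item The locus $\M^\circ$ of stable objects with automorphism group $Z(G)$ is Zariski open. With the $L^2$-metric, it is a hyperk\"ahler manifold of complex dimension $2n$, where $n$ is the dimension of the stack of $\mathcal{G}_{\boldsymbol\theta}$-torsors. We scale the $L^2$-norm so that $\En=\frac12\|\phi\|^2$.
\item The holomorphic symplectic form $\Omega$ satisfies $t^*\Omega=t\Omega$. The unit circle acts by isometries, and the vector field $v$ generating $m\mapsto e^\tau m$ is the gradient of $\En$.
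\item The components of $H$ Poisson commute.
\end{enumerate}
We always assume $n\ge1$. Since $d\En=\re\langle\phi,\cdot\,\rangle_{L^2}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{speed}
|v|^2\le2\En .
\end{equation}

\begin{defn}\label{regular}
A \emph{regular fiber} is a connected component $P$ of a fiber of $H$ which lies in $\M^\circ$ and along which $dH$ has rank $n$.
\end{defn}

Such a $P$ is a compact complex Lagrangian submanifold. Its tangent bundle is generated by commuting Hamiltonian vector fields, so it is a complex torus. Then $n$ suitable components of $H$ define a proper submersion from a neighborhood of $P$ onto a ball in $\mathbb{C}^n$, all of whose fibers are regular. For the complete integrability of these systems, see \cite{H2,Fa,BKV}.

\subsection{Spectral Area}
Every $\xi\in\mathfrak g$ is $G_c$-conjugate to an element $S+N$ with $S\in\mathfrak t$ and $N\in\mathfrak n$. The Weyl orbit of $S$ is determined by the invariants of $\xi$. We put
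\[
\spec(\xi)=|S|^2,\qquad \ex(\xi)=|\xi|^2-\spec(\xi)=|N|^2,\qquad
\Ar=\frac{2}{\pi|\Gamma|}\int_Y\spec(f)\,dA .
\]
Thus $\Ar$ is a continuous function of $H$, and $\Ar(tm)=|t|^2\Ar(m)$.

\begin{lem}\label{linear}
For all $\xi\in\mathfrak g$ one has $\ex(\xi)\le|\rho^\vee|\,|[\xi,\xi^*]|$. On a fixed regular semisimple orbit one has $\ex(\xi)\le C|[\xi,\xi^*]|^2$.
\end{lem}

\begin{proof}
We may assume $\xi=S+N$. Then $(\rho^\vee,[\xi,\xi^*])=\sum_{\alpha>0}{\rm ht}(\alpha)|N_\alpha|^2\ge|N|^2$, which is the first claim. The $\mathfrak n$-component of $[\xi,\xi^*]$ is $[N,S^*]+O(|N|^2)$. On a regular semisimple orbit, $S$ takes finitely many values, all regular. Hence $|N|\le C(|[\xi,\xi^*]|+|N|^2)$, and the second claim follows from the first.
\end{proof}

For a harmonic metric and a local holomorphic section $p$ of the adjoint bundle with $[f,p]=0$, the curvature equation gives the Bochner formula
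\begin{equation}\label{bochner}
\partial_w\partial_{\bar w}|p|^2=|\nabla_wp|^2+|[f^*,p]|^2 .
\end{equation}

\begin{lem}\label{rough}
Fix a conformal metric on $Y$. Then $\sup|\phi|^2\le C\En$ and $0\le\En-\Ar\le C\En^{1/2}$ on $\M$. In particular, $\En(tm)=t^2\Ar(m)+O(t)$ for $t\ge1$, uniformly for $m$ in a fiber of $H$.
\end{lem}

\begin{proof}
The Bochner formula for $\phi$, including the curvature of $K_Y$, gives
\[
\Delta|\phi|^2\ge C^{-1}|[\phi,\phi^*]|^2-C|\phi|^2 .
\]
The mean value inequality yields the first bound. Integrating gives $\|[\phi,\phi^*]\|_{L^2}^2\le C\En$, and Lemma \ref{linear} yields the second. It follows that $\En\le2\Ar+C$, whence the last assertion.
\end{proof}

\section{Families of Complex Lagrangians}

In this section, $(M,I,J)$ is any hyperk\"ahler manifold of complex dimension $2n$, not necessarily complete. We write $\omega=\langle I\cdot,\cdot\rangle$ and $\Omega=\langle J\cdot,\cdot\rangle+i\langle IJ\cdot,\cdot\rangle$. Tangent vectors are real. On a K\"ahler manifold of dimension $n$, the norm of a $(1,0)$-form $\alpha$ is normalized by
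\begin{equation}\label{norm}
|\alpha|^2=\max_\xi\big(2\re\alpha(\xi)-|\xi|^2\big),\qquad\text{so that}\qquad |\alpha|^2\omega^n=\tfrac{in}{2}\,\alpha\wedge\bar\alpha\wedge\omega^{n-1}.
\end{equation}

\subsection{The Equation over a Curve}\label{secslice}
\begin{lem}\label{mclean}
For $W\in T_mM$ one has $|\iota_W\Omega|=|W|$. If $P$ is a complex Lagrangian through $m$, the restriction of $\iota_W\Omega$ to $T_mP$ has the same norm as the normal component $W^\perp$.
\end{lem}

\begin{proof}
The form $\iota_W\Omega$ is the hermitian product with $JW$. Since $\Omega|_P=0$, the isometry $J$ interchanges $T_mP$ and its orthogonal complement.
\end{proof}

Let $\mathcal P\to S$ be a proper holomorphic submersion onto a domain $S\subseteq\mathbb{C}$ with coordinate $\zeta$. Let $\sigma:\mathcal P\to M$ be a holomorphic map which embeds each fiber as a complex Lagrangian. If $W$ lifts $\partial/\partial\re\zeta$, the restriction $\alpha$ of $\iota_W\sigma^*\Omega$ to the fiber does not depend on the lift. For a real $(1,1)$-form $\varpi$ on $\mathcal P$ which is positive on the fibers, put
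\[
\hor(\varpi)=\min\{\varpi(W,IW)\mid W\text{ lifts }\partial/\partial\re\zeta\}.
\]

\begin{defn}
The form $\varpi$ is a \emph{solution} if $\hor(\varpi)=|\alpha|^2_\varpi$, and a \emph{subsolution} if $\hor(\varpi)\ge|\alpha|^2_\varpi$. Here the norm is taken on the fiber.
\end{defn}

\begin{prop}\label{slice}
The form $\sigma^*\omega$ is a solution.
\end{prop}

\begin{proof}
The minimum defining $\hor(\sigma^*\omega)$ is $|(\sigma_*W)^\perp|^2$. Now apply Lemma \ref{mclean}.
\end{proof}

Thus a hyperk\"ahler metric on a Lagrangian fibration satisfies a closed equation over each curve in the base. This equation has a comparison principle.

\begin{lem}\label{compare}
Convex combinations of subsolutions are subsolutions. If $\varpi$ is a solution and $\varpi+dd^c\chi$ is a subsolution, the fiberwise maximum of $\chi$ is subharmonic on $S$.
\end{lem}

\begin{proof}
The function $\hor$ is concave and nondecreasing in $\varpi$. By \eqref{norm}, $|\alpha|^2_\varpi$ is convex and nonincreasing. This gives the first claim.

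Suppose that the second fails. Then there are a disc in $S$, a harmonic function $k$ on it and $\varepsilon>0$ such that $\chi-k+\varepsilon|\zeta|^2$ has a local maximum on $\mathcal P$. Put $\varpi'=\varpi+dd^c\chi$. At that point $\varpi'+\varepsilon\,dd^c|\zeta|^2\le\varpi$, so
\[
|\alpha|^2_{\varpi}\le|\alpha|^2_{\varpi'}\le\hor(\varpi')\le\hor(\varpi)-4\varepsilon=|\alpha|^2_\varpi-4\varepsilon ,
\]
a contradiction.
\end{proof}

\subsection{Newton's Law}
Suppose now that $\mathbb{C}^*$ acts holomorphically on $M$ as in fact (3) of \S\ref{secE}, with $v={\rm grad}\,\En$. The Liouville form $\lambda=\iota_v\Omega$ is holomorphic and satisfies $d\lambda=\Omega$ and $t^*\lambda=t\lambda$. On a compact connected complex Lagrangian $P$ it is closed. By \eqref{norm}, the number
\[
\kappa(P)=\tfrac12\Av_P\big(|\lambda|_P|^2\big)
\]
depends only on the cohomology classes of $\lambda|_P$ and $\omega|_P$. In particular, $\kappa(tP)=|t|^2\kappa(P)$.

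\begin{prop}\label{first}
The number $c(P)=\Av_P(\En)-\kappa(P)$ is constant in every smooth family of compact complex Lagrangians.
\end{prop}

\begin{proof}
Let $W$ be the normal variation field of a family $P_s$. The $P_s$ are minimal submanifolds of constant volume. Hence, polarizing Lemma \ref{mclean},
\[
\frac{d}{ds}\Av_{P_s}(\En)=\Av_{P_s}\langle v^\perp,W\rangle=\Av_{P_s}\re\big\langle\lambda|_{P_s},\iota_W\Omega|_{P_s}\big\rangle .
\]
The derivative of the class $[\lambda|_{P_s}]$ is $[\iota_Wd\lambda]=[\iota_W\Omega]$, and $[\omega|_{P_s}]$ is constant. By \eqref{norm}, the right side is therefore the derivative of $\kappa(P_s)$.
\end{proof}

Fix $P$, and write $\kappa=\kappa(P)$ and $\lambda=\lambda|_P$. Let $\sigma_\tau(m)=e^\tau m$, and let $\omega_\tau$ and $\En_\tau$ be the pullbacks of $\omega$ and $\En$ to $P$ by $\sigma_\tau$. Norms, gradients and averages on $P$ with a subscript $\tau$ refer to $\omega_\tau$.

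\begin{thm}\label{newton}
One has $\dot\omega_\tau=dd^c\En_\tau$ and $\dot\En_\tau-|\nabla\En_\tau|_\tau^2=e^{2\tau}|\lambda|_\tau^2$.
\end{thm}

\begin{proof}
The first identity follows from $\iota_v\omega=d^c\En$. For the second, $\dot\En_\tau=|v|^2\circ\sigma_\tau$. The component of $v$ tangent to $e^\tau P$ is the gradient of $\En|_{e^\tau P}$. By Lemma \ref{mclean}, the normal component has the norm of $\sigma_\tau^*\iota_v\Omega=e^\tau\lambda$.
\end{proof}

Put $u=\En_\tau-\kappa e^{2\tau}$ and $Q=|\lambda|^2_\tau-2\kappa$. For a function $k$ on $\mathbb{R}\times P$, put $Dk=\dot k-\langle\nabla u,\nabla k\rangle_\tau$. This operator is a derivation; it is Mabuchi's covariant derivative. Since $\partial_\tau\omega_\tau^n=(\Delta_\tau u)\,\omega_\tau^n$, we have
\begin{equation}\label{D}
\frac{d}{d\tau}\Av_\tau(k)=\Av_\tau(Dk),\qquad Du=e^{2\tau}Q .
\end{equation}

\begin{prop}\label{second}
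For every convex function $\Phi:\mathbb{R}\to\mathbb{R}$, the average $\Av_\tau\Phi(u)$ is a convex function of $s=e^{2\tau}$.
\end{prop}

\begin{proof}
By approximation we may assume that $\Phi$ is smooth. Write $\omega_\tau=\frac i2g_{j\bar k}\,dz^j\wedge d\bar z^k$, so that $\dot g_{j\bar k}=4u_{j\bar k}$. Consider the $(1,0)$ vector field $Z=g^{j\bar k}\overline{\lambda_k}\,\partial_j$. It is divergence free, because $\lambda$ is holomorphic. We have
\[
\partial_\tau|\lambda|^2_\tau=-4u_{j\bar k}Z^j\overline{Z^k}.
\]
Since $\lambda$ is also closed, $\partial_j|\lambda|_\tau^2=Z^l\nabla_j\lambda_l=Z^l\nabla_l\lambda_j$. Therefore
\[
\langle\nabla u,\nabla|\lambda|_\tau^2\rangle_\tau=4\re\big(g^{j\bar k}u_{\bar k}Z^l\nabla_l\lambda_j\big)=4\re\big((\nabla_Z\bar Z)u\big).
\]
Subtracting, we get $DQ=-4\re Z(\bar Zu)$. Integration by parts gives
\[
\Av_\tau(\Phi'(u)DQ)=4\Av_\tau(\Phi''(u)|Zu|^2).
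\]
By \eqref{D}, $\frac{d}{ds}\Av_\tau\Phi(u)=\frac12\Av_\tau(\Phi'(u)Q)$. Applying \eqref{D} once more,
\[
\frac{d^2}{ds^2}\Av_\tau\Phi(u)=\Av_\tau\Big(\Phi''(u)\Big(\frac{Q^2}{4}+\frac{|Zu|^2}{s}\Big)\Big)\ge0 .\qedhere
\]
\end{proof}

\section{Distribution of the Energy}

In this section, we apply the preceding results to a regular fiber $P\subseteq\M^\circ$. We keep the notation $\kappa$, $u$ and $c=c(P)$.

\begin{thm}\label{mean}
One has $\kappa=\Ar|_P$. Consequently $\Av_P(\En)=\Ar+c(P)$, and $c(P)$ is constant in connected families of regular fibers.
\end{thm}

\begin{proof}
By Proposition \ref{first}, $\Av_{tP}(\En)=\kappa t^2+c$. By Lemma \ref{rough}, this equals $t^2\Ar|_P+O(t)$. Let $t\to\infty$.
\end{proof}

Thus $u$ is the pullback of $\En-\Ar$. It is nonnegative and has mean $c$, and its law at time $\tau=\log t$ is $\nu_t$.

If all points of $\M$ are stable, then $\M$ is a hyperk\"ahler orbifold. In that case, the \emph{Duistermaat--Heckman measure} of a compact $n$-dimensional cycle $\sum m_iN_i$ is the measure $\sum m_i\En_*(\omega^n|_{N_i})$, normalized to have mass one.

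\begin{thm}\label{order}
For every convex $\Phi$, the integral $\int\Phi\,d\nu_t$ is a nonincreasing convex function of $t^2$. In particular, $\max_Pu$ is nonincreasing and $\min_Pu$ is nondecreasing in $\tau$. As $t\to0$, the measures $\nu_t$ converge to a measure $\nu_0$ supported on $\En(H^{-1}(0))$. If all points of $\M$ are stable, $\nu_0$ is the Duistermaat--Heckman measure of the cycle $\lim_{t\to0}tP$.
\end{thm}

\begin{proof}
Convexity is Proposition \ref{second}. Suppose first that $\Phi$ is Lipschitz. Since $u\ge0$ has mean $c$, we have $\int\Phi\,d\nu_t\le\Phi(0)+Cc$. A convex function on $(0,\infty)$ which is bounded above is nonincreasing. An arbitrary convex function agrees with a Lipschitz convex function on any given bounded interval, so the first claim holds in general. The claims about the maximum and the minimum follow by taking $\Phi(x)=\max(\pm(x-x_0),0)$.

Since $H$ is proper and $\En-\Ar$ is continuous, the supports of the $\nu_t$ are bounded for $t\le1$, and they accumulate in $\En(H^{-1}(0))$ as $t\to0$. The integrals of convex functions converge by monotonicity. Differences of convex functions are dense in the continuous functions on an interval, so $\nu_t$ converges.

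Finally, the closure of $\{(t,tm)\mid t\ne0,\ m\in P\}$ in $\mathbb{C}\times\M$ is proper and flat over $\mathbb{C}$. Hence the cycles $tP$ converge, as currents, to its fiber over $0$. When $\M$ is an orbifold, we may test this convergence against the continuous forms $\Phi(\En-\Ar)\,\omega^n$.
\end{proof}

\section{The Hitchin Metric on a Fiber}

In this section, we study the metrics $\omega_\tau$ on a regular fiber $P$. The main tool is the comparison of $\omega_\tau$ with its own translates.

\subsection{The Potential}
Let $\omega_\flat$ be the translation invariant form in the class of $\omega_\tau$. Define $\psi=\psi_\tau$ by
\[
\omega_\tau=\omega_\flat+dd^c\psi_\tau,\qquad\sum_{j=0}^n\int_P\psi_\tau\,\omega_\flat^j\wedge\omega_\tau^{n-j}=0 .
\]
Then $\min\psi_\tau\le0\le\max\psi_\tau$. Differentiating the normalization gives $\Av_\tau(\dot\psi)=0$, so $\dot\psi=u-c$. The form $\lambda$ is translation invariant, so $|\lambda|^2_\flat=2\kappa$. Theorem \ref{newton} becomes
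\begin{equation}\label{potential}
\ddot\psi-|\nabla\dot\psi|^2_{\omega_\flat+dd^c\psi}=e^{2\tau}\big(|\lambda|^2_{\omega_\flat+dd^c\psi}-|\lambda|^2_\flat\big).
\end{equation}

We relate this to \S\ref{secslice}. Take $\mathcal P=\mathbb{C}\times P$ and $\sigma(\zeta,m)=e^\zeta m$, with $\tau=\re\zeta$, so that $\alpha=e^\zeta\lambda$. To a path of K\"ahler potentials $\psi'$ associate the form
\[
\varpi(\psi')=\omega_\flat+dd^c\big(\psi'+\tfrac12\kappa e^{2\tau}\big)
\]
on $\mathcal P$. Its quadratic form takes the value $\ddot\psi'+2\kappa e^{2\tau}+2\xi(\dot\psi')+|\xi|^2$ on $\partial_\tau+\xi$. Minimizing over $\xi$, we see that $\varpi(\psi')$ is a solution if and only if $\psi'$ satisfies \eqref{potential}. A subharmonic function of $\zeta$ which depends only on $\tau$ is convex. Lemma \ref{compare} thus gives the following.

\begin{lem}\label{convexmax}
If $\psi'$ is a convex combination of solutions of \eqref{potential} and $\psi''$ is a solution, then $\max_P(\psi'-\psi'')$ is convex in $\tau$. \qed
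\end{lem}

\begin{lem}\label{upper}
For $\tau\ge0$ one has $\omega_\tau\le C\omega_\flat$. The function $\psi$ is bounded and Lipschitz on $[0,\infty)\times P$.
\end{lem}

\begin{proof}
Let $k$ be a linear functional of $p_j(\phi)$, regarded as a function on $\M^\circ$. Define $X_k$ by $\iota_{X_k}\Omega=dk$. These vector fields span the invariant vector fields on $P$, and homogeneity gives $(\sigma_\tau)_*X_k=e^{(1-k_j)\tau}X_k$. The variation of $p_j(\phi)$ is bounded in $L^2$ by $C\sup|\phi|^{k_j-1}$ times the $L^2$-norm of the variation of $\phi$. By Lemmas \ref{mclean} and \ref{rough}, we have $|X_k|=|dk|\le Ce^{(k_j-1)\tau}$ on $e^\tau P$. Hence $|X_k|_\tau\le C$, which is the first claim.

It follows that $\Delta_\flat\psi_\tau$ is bounded, and so is the gradient of $\psi_\tau$. Each $\psi_\tau$ vanishes somewhere, so $\psi$ is bounded. Finally, $\dot\psi=u-c$ is bounded by Theorem \ref{order}.
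\end{proof}

\subsection{Monotonicity}
\begin{thm}\label{monotone}
Let $y\in P$ be a translation and $\xi$ an invariant vector field. The following functions of $\tau\in\mathbb{R}$ are convex and nonincreasing:
\[
\max_P\psi_\tau,\qquad-\min_P\psi_\tau,\qquad\max_P\big(\psi_\tau(\cdot+y)-\psi_\tau\big),\qquad\max_P|\xi|^2_\tau .
\]
\end{thm}

\begin{proof}
The zero function and all translates of $\psi$ solve \eqref{potential}. By Lemma \ref{convexmax}, the first three functions are convex. The same lemma applies to the maximum of
\[
\frac{4}{\varepsilon^2}\Big(\frac14\sum_{j=0}^3\psi_\tau(\cdot+\varepsilon I^j\xi)-\psi_\tau\Big).
\]
As $\varepsilon\to0$, this expression tends to $(\partial_\xi^2+\partial_{I\xi}^2)\psi_\tau=|\xi|^2_\tau-|\xi|^2_\flat$ uniformly on $P$. So the fourth function is convex as well. All four are bounded for $\tau\ge0$ by Lemma \ref{upper}, hence nonincreasing.
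\end{proof}

\subsection{Convergence and Uniqueness}
\begin{thm}\label{converge}
As $\tau\to\infty$, one has $\psi_\tau\to0$ and $u\to c$ uniformly on $P$.
\end{thm}

\begin{proof}
Let $\xi_0$ be the invariant vector field which is $\omega_\flat$-dual to $\lambda$, so that $\lambda(\xi_0)=|\xi_0|^2_\flat=2\kappa$. Call $P$ \emph{nonresonant} if $\int_P\beta\wedge\lambda\wedge\omega^{n-1}\ne0$ for all $0\ne\beta\in H^1(P,\mathbb{Z})$. Equivalently, no nontrivial character of $P$ is constant along the complex line through $\xi_0$.

\emph{Step 1: nonresonant fibers.} Put $\Delta_0=\partial^2_{\xi_0}+\partial^2_{I\xi_0}$. By \eqref{norm}, $|\lambda|^2_\tau\ge4\kappa-|\xi_0|^2_\tau=2\kappa-\Delta_0\psi$. So \eqref{potential} gives
\[
\Delta_0\psi\ge-e^{-2\tau}\ddot\psi .
\]
By Lemma \ref{upper}, for any sequence $\tau_i\to\infty$ a subsequence of $\psi_{\tau+\tau_i}$ converges locally uniformly on $\mathbb{R}\times P$. Since $\psi$ is bounded, the limit $\psi_\infty$ satisfies $\Delta_0\psi_\infty\ge0$ as a distribution. By continuity, the same holds on each slice $\{\tau\}\times P$. There it is a positive distribution of total mass zero, so it vanishes. By Fourier expansion and nonresonance, $\psi_\infty$ is constant on each slice. It vanishes somewhere on each slice, so $\psi_\infty=0$. Hence $\psi_\tau\to0$.

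\emph{Step 2: all fibers.} Embed $P$ as the central fiber in a family $\mathcal U\to U$ of regular fibers $P_a$, where $\mathcal U\subseteq\M^\circ$ is open and $U$ is a ball. Fix $\beta\neq0$. The derivative of $a\mapsto\int_{P_a}\beta\wedge\lambda\wedge\omega^{n-1}$ in the direction $W$ is $\int\beta\wedge\iota_W\Omega\wedge\omega^{n-1}$. The forms $\iota_W\Omega$ span $H^{1,0}(P_a)$, so this derivative is nonzero for some $W$. Thus almost every $P_a$ is nonresonant.

Fix $y\in H_1(P,\mathbb{R})$. As a real combination of periods, it defines a holomorphic vertical vector field $V$ on $\mathcal U$. Let $T_s$ be its flow, and put $\varpi=\sigma_\tau^*\omega$ on $\mathcal U$. We claim that
\[
T_1^*\varpi-\varpi=dd^c\chi
\]
for a function $\chi$ on $\mathcal U$. The left side is $d\gamma$, where $\gamma=\int_0^1T_s^*\iota_V\varpi\,ds$. On every fiber, the average of $\gamma$ over translations represents the same class $\iota_y[\omega]\in H^1(P,\mathbb{R})=H^1(\mathcal U,\mathbb{R})$. After subtracting a closed form, we may assume that these averages vanish. Then the $\bar\partial$-closed form $\gamma^{0,1}$ has trivial Dolbeault class on every fiber. Since $U$ is Stein and the direct images of $\mathcal O$ are locally free, $\gamma^{0,1}$ is $\bar\partial$-exact. This proves the claim.

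Over any disc in $U$, the form $\varpi$ is a solution by Proposition \ref{slice}. So is $T_1^*\varpi$, because $\alpha$ is translation invariant. Applying Lemma \ref{compare} in both directions, we see that
\[
o_\tau(a)=\max_{P_a}\chi-\min_{P_a}\chi
\]
is plurisubharmonic on $U$. On $P_a$, the function $\chi$ equals $\psi_\tau(\cdot+y)-\psi_\tau$ up to a constant. Hence $o_\tau$ is nonincreasing in $\tau$ by Theorem \ref{monotone}, and it tends to $0$ almost everywhere by Step 1. The sub-mean value inequality shows that it tends to $0$ at the center of $U$.

The function $\psi_\tau(\cdot+y)-\psi_\tau$ on $P$ has zero Haar mean, so it tends to $0$. This holds for every $y$. Every uniform limit point of $\psi_\tau$ is therefore constant, hence zero. By Lemma \ref{upper}, $\psi_\tau\to0$.

\emph{Step 3: the energy.} By \eqref{speed}, $\ddot\psi=|v|^2-2\kappa e^{2\tau}\le2u\le C$ for $\tau\ge0$. Thus for $0<\varepsilon\le\tau$,
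\[
\frac{\psi_{\tau+\varepsilon}-\psi_\tau}{\varepsilon}-C\varepsilon\le\dot\psi_\tau\le\frac{\psi_\tau-\psi_{\tau-\varepsilon}}{\varepsilon}+C\varepsilon .
\]
Letting $\tau\to\infty$ and then $\varepsilon\to0$ shows that $u-c=\dot\psi\to0$ uniformly.
\end{proof}

\begin{thm}\label{unique}
Let $\psi'$ be a smooth path of K\"ahler potentials on $P$ which solves \eqref{potential} for all $\tau\in\mathbb{R}$. Suppose that $\sup|\psi'_\tau|\to0$ as $\tau\to+\infty$, and that $\sup|\psi'_\tau-\psi_\tau|=o(|\tau|)$ as $\tau\to-\infty$. Then $\psi'=\psi$.
\end{thm}

\begin{proof}
The two functions $\max_P\pm(\psi'-\psi)$ are convex by Lemma \ref{convexmax}. They grow sublinearly at both ends, so they are constant. By Theorem \ref{converge}, the constants are zero.
\end{proof}

\begin{rem}
The condition at $-\infty$ is algebraic in nature. Suppose that $\M=\M^\circ$ and that a multiple of $\omega$ is the curvature of a circle invariant metric on an equivariant line bundle, generated by sections $s_j$ of weights $w_j$. Then $\log\sum|s_j|^2$ is bounded near the nilpotent cone. So, as $\tau\to-\infty$, the potential $\psi_\tau$ is a fixed multiple of $\log\sum e^{2w_j\tau}|s_j|^2$, up to a linear function of $\tau$ and a bounded error.
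\end{rem}

\section{Computation of the Constant}\label{secC}

In this section, every $\theta_x$ lies in the open alcove, and $(g,|D|)\ne(0,3),(1,1)$ if $G$ has type $A_1$. The divisor $D$ may be empty. We compute $c$ by means of a virial identity on the cyclic fibers.

\subsection{Main Result}
\begin{thm}\label{constant}
Put $N=h(2g-2)+(h-1)|D|$. For every regular fiber $P$, one has $c(P)=c_0$, where
\[
c_0=\frac{N|\rho^\vee|^2}{h(h+1)}+h\sum_{x\in D}\Big|\theta_x-\frac{\rho^\vee}{h}\Big|^2 .
\]
\end{thm}

At $x\in D$ the parahoric group is the Iwahori group. By \eqref{dict}, $\phi$ has no pole exactly when $\varphi$ is logarithmic with residue in $\mathfrak n$. Thus $H$ takes values in
\[
\mathfrak B=\bigoplus_jH^0\big(X,K_X^{k_j}((k_j-1)D)\big).
\]
By Riemann--Roch, $\dim\mathfrak B=(g-1)\dim G+|D|\dim G/B=n$. The line bundle $K_X^h((h-1)D)$ has degree $N\ge2g$, so it is globally generated. Fix a section $q$ with $N$ simple zeros, none of them in $D$. We call these zeros and the points of $D$ \emph{special}. The \emph{cyclic fiber} is $H^{-1}(0,\dots,0,q)$.

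\subsection{Local Normal Form}
Let $\alpha_1,\dots,\alpha_r$ be the simple roots and $\alpha_0$ the lowest root, with root vectors $e_i$. Put
\[
\Lambda(z)=e_1+\dots+e_r+ze_0=z^{1/h}\Ad(z^{-\rho^\vee/h})\Lambda(1).
\]
By Kostant \cite{Ko1}, $\Lambda(1)$ is regular semisimple. Since $p_j(\Lambda(z))=z^{k_j/h}p_j(\Lambda(1))$ is a polynomial in $z$, it vanishes for $j<r$. We scale $p_r$ so that $p_r(\Lambda(z))=z$. Near a special point $x$, choose the coordinate $z$ so that $q=z\,dz^h$ if $x\notin D$, and $q=z\,(dz/z)^h$ if $x\in D$.

\begin{lem}\label{normal}
Let $(E,\varphi)$ lie in the cyclic fiber. In a suitable trivialization near a special point $x$, we have $\varphi=\Lambda(z)\,dz$ if $x\notin D$, and $\varphi=\Lambda(z)\,dz/z$ if $x\in D$. Moreover, $(E,\varphi)\in\M^\circ$.
\end{lem}

\begin{proof}
Write $\varphi=\xi(z)\,dz$, respectively $\xi(z)\,dz/z$. Then $\xi(z)$ has invariants $(0,\dots,0,z)$, and in both cases we may assume $\xi(0)\in\mathfrak n$.

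The number $dp_r|_{\xi(0)}(\xi'(0))=1$ is a sum of $T$-invariant monomials of degree $h-1$ in $\xi(0)$ and degree one in $\xi'(0)$. All roots have height at least $1-h$, with equality only for $\alpha_0$. So the only such monomial involves the $\alpha_0$-coordinate of $\xi'(0)$ and every simple root coordinate of $\xi(0)$. Hence $\xi(0)$ is regular nilpotent, and is $B$-conjugate to $\Lambda(0)$.

Let $\mathcal S$ be the Kostant slice through $\Lambda(0)$, which contains $\Lambda(z)$. The action map $G\times\mathcal S\to\mathfrak g$ is a submersion, and the $p_j$ separate the points of $\mathcal S$ \cite{Ko2}. So there is a holomorphic $\mathsf g(z)\in G$ with $\mathsf g(0)\in B$ and $\Ad(\mathsf g)\xi=\Lambda$. It lies in the Iwahori group, which proves the first claim.

In this trivialization, the value at $z=0$ of an automorphism centralizes a regular nilpotent element. So it is a central element times a unipotent one. Class functions of an automorphism are constant on $X$, so the same holds at every point. The automorphism group of a polystable object is reductive, hence equal to $Z(G)$ here. A polystable object with finite automorphism group is stable.
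\end{proof}

Let $w$ be a coordinate at a point of $Y$ over $x$, with $w^d=z$, where $d=1$ if $x\notin D$. By \eqref{dict}, $\phi$ is a constant multiple of $\sum_{i=0}^rw^{s_i-1}e_i\,dw$, where $s_i+\alpha_i(\eta)=\ell$ for all $i$ and
\begin{equation}\label{eta}
(\eta,\ell)=\Big(\frac{\rho^\vee}{h},\frac{h+1}{h}\Big)\ \text{ if }x\notin D,\qquad
(\eta,\ell)=\Big(d\Big(\frac{\rho^\vee}{h}-\theta_x\Big),\frac dh\Big)\ \text{ if }x\in D .
\end{equation}
The $s_i$ are positive integers, and $\ell\geq1$.

\subsection{The Virial Identity}
\begin{prop}\label{cyclic}
As $t\to\infty$, one has $(\En-\Ar)(tm)=c_0+O(1/t)$, uniformly for $m$ in the cyclic fiber.
\end{prop}

\begin{proof}
We use the harmonic metric of $tm$ throughout. Let $Y'\subseteq Y$ be the complement of the preimages of the special points.

\emph{Step 1: away from the special points.} On $Y'$, take local coordinates $\zeta$ with $q=d\zeta^h$. The Higgs field is $tp\,d\zeta$, where $p$ is pointwise conjugate to $\Lambda(1)$. The functions $b=\ex(p)$ and $|\nabla_\zeta p|$ are well defined on $Y'$. By \eqref{bochner} and Lemma \ref{linear},
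\[
\partial_\zeta\partial_{\bar\zeta}\,b\ge|\nabla_\zeta p|^2+C^{-1}t^2b .
\]
By Lemma \ref{rough}, $\int_{Y'}t^2b\,dA=O(t)$. Multiply the inequality by a cutoff function and integrate by parts. For every compact set $K\subseteq Y'$ we obtain
\begin{equation}\label{decouple}
\int_K\big(|\nabla_\zeta p|^2+t^2b\big)\,dA=O(1/t).
\end{equation}
Since $b$ is subharmonic, $|p|$ is also bounded on $K$.

\emph{Step 2: an exact identity.} Near a point over a special point, write the Higgs field as $f\,dw$ in the trivialization above, and write $\nabla_w=\partial_w+A$. Then
\[
\partial_w(wf)+[\eta,f]=\ell f,\qquad\partial_{\bar w}A=[f,f^*].
\]
The smooth $\mathfrak g$-valued function $\Xi=wA-\eta$ therefore satisfies
\begin{equation}\label{Xi}
\nabla_w(wf)=\ell f+[\Xi,f],\qquad\partial_{\bar w}\Xi=w[f,f^*].
\end{equation}
Pairing the first equation with $f^*$ gives
\[
\partial_w(w|f|^2)=\ell|f|^2+(\Xi,[f,f^*])=\ell|f|^2+\frac1{2w}\partial_{\bar w}(\Xi,\Xi).
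\]
The function $\spec(f)$ is a constant multiple of $|w|^{2\ell-2}$, so $\partial_w(w\spec(f))=\ell\spec(f)$. Subtract this identity, multiply by a fixed radial cutoff function $\chi$ equal to $1$ near $0$, and integrate. Using $\partial_{\bar w}(1/w)=\pi\delta_0$ and $\Xi(0)=-\eta$, we get
\begin{equation}\label{virial}
\ell\int\chi\ex(f)\,dA=\frac\pi2|\eta|^2-\int w\,\partial_w\chi\,\ex(f)\,dA+\int\frac{\partial_{\bar w}\chi}{2w}\,(\Xi,\Xi)\,dA .
\end{equation}
The first integral on the right is $O(1/t)$ by \eqref{decouple}.

\emph{Step 3: the last term.} For $w\ne0$, write $\Xi=\Xi'+\Xi''$ with $\Xi'\in\ker{\rm ad}f$ and $\Xi''\in{\rm im}\,{\rm ad}f$. Then $(\Xi,\Xi)=(\Xi',\Xi')+(\Xi'',\Xi'')$. Since $p$ is a constant multiple of $w^{1-\ell}f$, equation \eqref{Xi} says that $w\nabla_wp=[\Xi'',p]$. On the support of $d\chi$, in a unitary frame, $p$ stays in a compact subset of a regular semisimple orbit. Thus $|\Xi''|\le C|\nabla_wp|$ there, and $\Xi''$ contributes $O(1/t)$ by \eqref{decouple}.

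We show that $\Xi'$ contributes nothing. The centralizer of $\Lambda(1)$ is graded by height modulo $h$, and it meets $\mathfrak t$ trivially. So it has a basis $\Lambda_j^++\Lambda_j^-$, with $\Lambda_j^+$ of height $m_j$, $\Lambda_j^-$ of height $m_j-h$, and $1\le m_j\le h-1$. The sections $\Lambda_j^++z\Lambda_j^-$ commute with $\Lambda(z)$. Pull them back to $Y$, using \eqref{dict} if $x\in D$. This gives holomorphic sections $\Lambda_j$ which commute with $f$ and have $\Lambda_j(0)\in\mathfrak n$.

By \eqref{Xi}, $\partial_{\bar w}(\Xi,\Lambda_j)=w([f,f^*],\Lambda_j)=0$. The holomorphic function $(\Xi,\Lambda_j)$ vanishes at $0$, because $\eta\in\mathfrak t$. It is invariant under the stabilizer in $\Gamma$, because the metric is. Hence it is $O(|z|)$. The sections $z^{-m_j/h}\Lambda_j$ form a basis of $\ker{\rm ad}f$ with constant invertible Gram matrix, and their pairings with $\Xi'$ are holomorphic and $O(|z|^{1/h})$. So $(\Xi',\Xi')$ is holomorphic on the disc and vanishes at $0$. Its integral against the radial function $\partial_{\bar w}\chi/2w$ is zero.

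\emph{Step 4: summation.} By \eqref{decouple} and \eqref{virial},
\[
(\En-\Ar)(tm)=\frac1{|\Gamma|}\sum\frac{|\eta|^2}{\ell}+O(1/t),
\]
where the sum runs over $Y\setminus Y'$. There are $|\Gamma|/d$ points over each special point. By \eqref{eta}, a zero of $q$ contributes $|\rho^\vee|^2/(h(h+1))$, and a point $x\in D$ contributes $h|\theta_x-\rho^\vee/h|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{constant}]
The set $H(\M\setminus\M^\circ)$ is Zariski closed, and it is not all of $\mathfrak B$ by Lemma \ref{normal}. By generic smoothness, there is a dense Zariski open set $\mathfrak B^\circ$, disjoint from it, over which $H$ is a proper submersion. The components of the fibers over $\mathfrak B^\circ$ are regular.

Since $\dim\mathfrak B=n$, we can deform $P$ to a regular fiber over $\mathfrak B^\circ$. Since $\mathfrak B^\circ$ is connected, we can then deform it to lie over any given point of $\mathfrak B^\circ$. By Theorem \ref{mean} and the intermediate value theorem, every fiber over $\mathfrak B^\circ$ contains a point at which $\En-\Ar=c(P)$. By properness and continuity, so does every fiber over $\mathfrak B$. Apply this to the fiber over $(0,\dots,0,t^hq)$ and let $t\to\infty$. Proposition \ref{cyclic} gives $c(P)=c_0$.
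\end{proof}

\begin{rem}
Let $D=\emptyset$. On a general fiber, one expects each simple branch point of type $\alpha$ to contribute the rank one value $|\alpha^\vee|^2/24$, for a total of $(2g-2)\sum_\alpha|\alpha^\vee|^2/24$. This agrees with $c_0$ by the strange formula of Freudenthal and de Vries, applied to the dual root system.
\end{rem}

\section{Sharp Inequalities for the Energy}

In this section, we deduce the inequalities announced in the introduction.

\begin{cor}\label{bounds}
On the closure of the union of the regular fibers, one has
\[
\min_{H^{-1}(0)}\En\le\En-\Ar\le\max_{H^{-1}(0)}\En .
\]
If $D=\emptyset$, every polystable $G$-Higgs bundle satisfies $0\le\En-\Ar\le(4g-4)|\rho^\vee|^2$, and both bounds are attained.
\end{cor}

\begin{proof}
For the first claim, let $\tau\to-\infty$ in the monotonicity of $\max u$ and $\min u$ (Theorem \ref{order}), and use properness and continuity.

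Let $D=\emptyset$. The Hitchin map on the stack of Higgs bundles is flat \cite{Fa,Gi}, so the regular fibers are dense in $\M$. It remains to bound $\En$ when $\phi\ne0$ is nilpotent. Then $\ex(f)=|f|^2$. Away from the zeros of $f$, formula \eqref{bochner} and Lemma \ref{linear} give
\[
\partial_w\partial_{\bar w}\log|f|^2\ge\frac{|[f,f^*]|^2}{|f|^2}\ge\frac{|f|^2}{|\rho^\vee|^2}.
\]
By Gauss--Bonnet, the left side has integral at most $\pi(2g-2)$. Hence $\En\le(4g-4)|\rho^\vee|^2$. Equality holds at each step for the principal Fuchsian Higgs bundle. The lower bound is attained when $\phi=0$.
\end{proof}

\begin{cor}\label{sharpwolf}
Let $X$ be a compact Riemann surface of genus $g\ge2$. For $q\in H^0(X,K_X^2)$, let $E(q)$ be the energy of the harmonic diffeomorphism from $X$ onto a hyperbolic surface with Hopf differential $q$. Then
\[
E(q)-2\|q\|_{L^1}\ge\frac{2\pi}{3}(g-1).
\]
The left side is nonincreasing along every ray $\mathbb{R}_{>0}\,q$. If $q$ has simple zeros, it tends to the right side along the ray.
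\end{cor}

\begin{proof}
Take $G={\rm SL}_2$ and $D=\emptyset$. Then $|\rho^\vee|^2=\frac12$ and $c=(g-1)/3$. A harmonic metric is an equivariant harmonic map to $\mathbb{H}^3$, whose pullback metric is a fixed multiple of ${\rm tr}\,(\phi+\phi^*)^2$. Since $\spec(f)=|{\rm tr}f^2|$, its energy and twice the norm of its Hopf differential are the same multiple of $\En$ and of $\Ar$, respectively. For the uniformizing representation, the energy is $4\pi(g-1)$ and $\En=2g-2$. So the multiple is $2\pi$.

By Deroin and Tholozan \cite[\S2]{DT}, the harmonic diffeomorphism has the largest energy density among equivariant harmonic maps to $\mathbb{H}^3$ with the same Hopf differential. If $q$ has simple zeros, the Hitchin fiber $P$ is connected and regular \cite{H1}. Therefore
\[
E(q)-2\|q\|_{L^1}=2\pi\max_P(\En-\Ar)\ge2\pi c .
\]
Monotonicity and the limit follow from Theorems \ref{order} and \ref{converge}. The inequality and the monotonicity extend to all $q$ by the continuity of $E$ \cite{Wo}.
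\end{proof}

\end{document}
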